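\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\pPoA}{\mathrm{pPoA}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof for Public Projects with Preferences and Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group choosing a public project may want to use both what its members prefer and what they know.
Monroe and Waggoner designed a mechanism for this purpose, SQUAP, in which a round of forecasting is followed by a round of quadratic voting.
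Their main theorem says that, with two alternatives, its Price of Anarchy is at least $1-O(T^{-2/5})$, where $T$ is the ratio of optimal welfare to the largest individual value.

We give a short, self-contained proof.
The analysis of voting reduces to one use of $\ln t\le t$, and the welfare bound follows with no case distinction.
The same argument improves the guarantee to $1-O(T^{-1/2})$.
In an appendix, we also find the sharp rate for two alternatives and show that the Price of Anarchy tends to one for any fixed number of alternatives.
\end{abstract}

\section{Introduction} \label{sec:intro}
In a public projects problem, a group must settle on one alternative that all of its members will live with.
The choice often affects outsiders too, and the members may be the people best placed to forecast that effect.
Asking them both to forecast and to vote creates a conflict: a forecast can be slanted to win the vote, and a vote can be slanted to make a forecast pay.

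\citet{MW24} showed that this conflict can be contained.
Their \emph{Synthetic players QUAdratic transfer mechanism with Predictions (SQUAP)} is nearly efficient in equilibrium whenever each individual's stake is small compared to total welfare.
How much analysis does this conclusion require?
We show that a few lines are enough.

\paragraph{Model and main result.}
Agent $i$ values alternative $k$ at $v_k^i\ge0$.
The welfare $W_k$ of that alternative is the sum of these values plus its expected effect on outsiders.
The \emph{spread} is $T=\max_kW_k/\max_{i,k}v_k^i$, and a parameter $\alpha$ measures how far the forecasting stage can be manipulated.
\begin{theorem*}[Main result, informal]
With two alternatives, under the hypotheses and parameter choice of \citet[Theorem 2]{MW24}, SQUAP satisfies
\[ \text{Price of Anarchy} ~\ge~ 1-\frac{2\alpha}{T}-\frac{1}{\sqrt{2T}} ~\ge~ 1-\frac{2\alpha}{T}-\left(\frac4T\right)^{2/5}. \]
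\end{theorem*}
The expression on the right is their bound.
The formal statement is Theorem \ref{thm:main}.
Its whole proof consists of Lemma \ref{lem:vote}, Lemma \ref{lem:forecast}, and one chain of inequalities; it uses neither the appendix nor any outside result.

\subsection{Outline of Techniques}

\paragraph{The voting stage.}
Let $p_2$ be the probability of selecting the worse alternative, so that the welfare loss is $p_2(W_1-W_2)$.
The original proof bounds the two factors separately.
From the first-order conditions, it shows that the vote totals sum to zero, determines their signs, and estimates a transcendental equation to bound $p_2$.
That bound applies only if the gap $W_1-W_2$ is too wide for forecast errors to reverse the ranking.
Narrow gaps get a second argument, and a tuned threshold between the two cases produces the exponent $2/5$.

We bound the product directly.
If $c$ is the price parameter for votes, the first-order conditions and $\ln t\le t$ give
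\[ p_2^2\cdot(\text{forecast welfare gap})\le c . \]
This holds whichever alternative the forecasts favor.
Up to forecast error, multiplying by the gap turns the left side into the square of the loss.
The sign analysis, the estimate of $p_2$, the wide-gap lemma, and the threshold are then all unnecessary.

\paragraph{The forecasting stage.}
An agent has at most $\max_{i,k}v_k^i$ at stake in the vote, so she will give up no more than that in forecasting rewards.
This step is due to Monroe and Waggoner, and we include a condensed version of their argument.

\subsection{Related Work}

\paragraph{SQUAP.}
The model, the mechanism, and both conditions on the forecasting stage come from \citet{MW24}, whose proof is the only earlier one we know.
Their Remark 2 observes that, for the voting stage alone, their method can reach any exponent below $1/2$ if the constant is allowed to grow.
For $m\ge3$ alternatives they prove a Price of Anarchy of $1/m$ for that stage and ask for an improvement, which Appendix \ref{app:m} supplies.

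\paragraph{Quadratic voting.}
\citet{LW14,LW18} studied the efficiency of quadratic voting on binary decisions.
The \emph{Quadratic Transfers Mechanism (QTM)} used in SQUAP is due to \citet{Eguia19,Eguia23}, who prove asymptotic efficiency for randomly drawn populations.
The idea of summing first-order conditions over the voters is standard in this literature, and it is the starting point for Monroe and Waggoner as well as for us.

\paragraph{Predictions for decisionmaking.}
The forecasting stage can be built from wagering mechanisms \citep{Lambert08} or market scoring rules \citep{Hanson03}.
\citet{OS10} showed that forecasts which drive a decision invite manipulation.
The remedy used here, dividing each score by the probability of the selected alternative, is from \citet{Chen11}.

\section{General Setting and Mechanism} \label{sec:setting}
There are $n$ agents and, until Appendix \ref{app:m}, $m=2$ alternatives.
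The values $v_k^i\ge0$ are commonly known among the agents, and utilities are quasilinear.
Write $V_k=\sum_iv_k^i$ and $M=\max_{i,k}v_k^i>0$.

Alternative $k$ also has a random \emph{external welfare impact} $B_k\ge0$, about which each agent $i$ holds a private signal $S_i$.
Set $B_k^*=\E[B_k\mid S_1,\dots,S_n]$ and $W_k=V_k+B_k^*$.
Statements about these quantities are meant for almost every realization of the signals.
Given a realization, we label the alternatives so that $W_1$ is largest.
The spread is then $T=W_1/M$, and $T\ge1$ by nonnegativity.

\paragraph{The two stages.}
\begin{enumerate}
\item \emph{Forecasting.} An \emph{aggregation mechanism} turns the agents' reports into estimates $\hat B_k$. It pays its rewards at the end, when the impact of the selected alternative has been observed.
\item \emph{Decisionmaking.} A vote that takes these estimates into account produces a distribution $\vect p$, from which the alternative is drawn. The resulting welfare is $\sum_kp_kW_k$.
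\end{enumerate}
We work backward, starting from the vote.

\section{Quadratic Transfers Mechanism} \label{sec:qtm}
In the QTM with parameter $c>0$, each player $j$ chooses votes $\vect a^j\in\R^m$.
With $A_k=\sum_ja_k^j$, the selection probabilities and utilities are
\[ p_k=\frac{e^{A_k}}{\sum_le^{A_l}},\qquad u^j=\sum_kp_kv_k^j-c\sum_k(a_k^j)^2 . \]
As in the original analysis of SQUAP, payments are not redistributed.
The next lemma is all we need to know about this game.
It assumes nothing about the signs or the order of the values.

\begin{lemma} \label{lem:vote}
Consider the two-alternative QTM with arbitrary real values, whose totals over all players are $U_1$ and $U_2$.
Every pure-strategy Nash equilibrium satisfies $p_2^2\,(U_1-U_2)\le c$.
\end{lemma}
\begin{proof}
We have $\partial p_1/\partial a_1^j=p_1p_2=-\partial p_1/\partial a_2^j$.
The gradient of $u^j$ in $\vect a^j$ vanishes at a best response, so $2ca_1^j=p_1p_2(v_1^j-v_2^j)=-2ca_2^j$.
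Average the two outer expressions and sum over $j$:
\begin{equation} \label{eq:odds}
p_1p_2\,(U_1-U_2)=c\,(A_1-A_2)=c\ln\frac{p_1}{p_2}\le c\,\frac{p_1}{p_2}.
\end{equation}
Now multiply by $p_2/p_1$.
\end{proof}

\section{Incorporating External Welfare} \label{sec:external}
The \emph{Synthetic Players QTM} gives outsiders a voice in the vote.
Given the estimates $\hat{\vect B}$, it adds a positive number $\hat n\ge\max_k|\hat B_k|/(2c)$ of artificial players, each with values $\hat{\vect B}/\hat n$, and casts their equilibrium votes for them.
The result is again a QTM, with value totals
\[ \hat W_k=V_k+\hat B_k . \]
Lemma \ref{lem:vote} therefore applies as it stands, with $U_k=\hat W_k$.
For $c\ge M/2$ this game has exactly one pure equilibrium, so the mechanism is well defined; Appendix \ref{app:existence} gives a short proof.

\section{Incorporating Predictions} \label{sec:predictions}

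\subsection{The Two-Stage Game}
SQUAP runs an aggregation mechanism and passes its output to the Synthetic Players QTM.
An agent's payoff is her forecasting reward plus her QTM utility.
By an \emph{equilibrium} we mean a pure Bayes-Nash equilibrium in which the real and synthetic votes form a pure Nash equilibrium of every voting subgame.
The \emph{Price of Anarchy}, $\pPoA$, is the infimum of $\sum_kp_kW_k/W_1$ over equilibria.
Like the original theorem, ours is a guarantee for every equilibrium and does not assert that the two-stage game has one.

\begin{definition}
An aggregation mechanism is \emph{alternative-independent} if, given the signals and reports, each agent's expected reward is the same for all $\vect p$ of full support.
\end{definition}
The QTM always outputs a distribution of full support.
So under this condition, agent $i$'s expected reward $F^i$ is determined by the forecasting strategies alone.
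Here and below, an agent's expectations are conditional on what she knows when she reports.

\begin{definition}
Agent $i$ is \emph{$x$-best-responding} if no change to her forecasting strategy increases $F^i$ by more than $x$.
The aggregation mechanism is \emph{$(\alpha,x)$-robust} if $\max_k|\hat B_k-B_k^*|\le\alpha x$ whenever all agents are $x$-best-responding.
\end{definition}

\subsection{SQUAP Price of Anarchy}

\begin{lemma} \label{lem:forecast}
If the aggregation mechanism is alternative-independent, then in every equilibrium of SQUAP all agents are $M$-best-responding.
\end{lemma}
\begin{proof}
Agent $i$'s equilibrium payoff is at most $F^i+M$.
Take any other forecasting strategy, with expected reward $\tilde F^i$.
By following it and then casting zero votes, she gets at least $\tilde F^i$, since her values are nonnegative.
Hence $\tilde F^i\le F^i+M$.
\end{proof}

\begin{theorem} \label{thm:main}
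Run SQUAP on two alternatives with $c=M/2$ and an aggregation mechanism that is alternative-independent and $(\alpha,M)$-robust.\footnote{Theorem 2 of \citet{MW24} writes ``$(\alpha,x)$-robust''; its proof and both of its applications take $x=M$.}
Then
\[ \pPoA~\ge~1-\frac{2\alpha}{T}-\frac1{\sqrt{2T}}~\ge~1-\frac{2\alpha}{T}-\left(\frac4T\right)^{2/5}. \]
\end{theorem}
\begin{proof}
Fix an equilibrium.
By Lemma \ref{lem:forecast} and robustness,
\begin{equation} \label{eq:accuracy}
|\hat W_k-W_k|=|\hat B_k-B_k^*|\le\alpha M\quad\text{for all }k.
\end{equation}
Let $g=\max\{0,\,W_1-W_2-2\alpha M\}$.
Then $g\le W_1$.
Also $g\le\max\{0,\,\hat W_1-\hat W_2\}$ by \eqref{eq:accuracy}, so Lemma \ref{lem:vote} gives $p_2^2g\le c$.
The welfare loss is therefore
\begin{equation} \label{eq:loss}
p_2(W_1-W_2)~\le~2\alpha M+p_2g~=~2\alpha M+\sqrt{p_2^2g\cdot g}~\le~2\alpha M+\sqrt{cW_1}.
\end{equation}
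Dividing by $W_1=MT$ proves the first inequality.
The second holds because $T\ge1$, so that $(2T)^{-1/2}\le T^{-2/5}$.
\end{proof}

\subsection{Wagering Mechanisms and Prediction Markets}
For completeness, we also derive the guarantee for the two forecasting stages proposed by \citet{MW24}, following their calculations and keeping their assumptions on beliefs.
Both use a parameter $\beta>0$ and give a report $\vect b\in\R^m$ the score $Q(\vect b)=-(b_k-B_k)^2/(\beta p_k)$, where $k$ is the selected alternative.
Expected scores are taken to be finite.
\begin{itemize}
\item In the \emph{wagering mechanism}, $n\ge2$ agents report simultaneously, agent $i$ receives $Q(\vect b^i)-\frac1n\sum_jQ(\vect b^j)$, and $\hat{\vect B}$ is the average report.
Beliefs are assumed immutable, with means $\boldsymbol\mu^i$ that average to $\vect B^*$.
\item In the \emph{prediction market}, reports arrive in sequence after an initial estimate $\vect b^0$, the $t$th report earns $Q(\vect b^t)-Q(\vect b^{t-1})$, and $\hat{\vect B}$ is the last report.
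The \emph{efficient markets assumption} is that, in equilibrium, the last trader's belief has mean $\vect B^*$.
\end{itemize}

\begin{corollary}
Let $c=M/2$ and $\epsilon>0$.
With the wagering mechanism for $\beta=\epsilon M/2$, or the prediction market for $\beta=\epsilon M$, two-alternative SQUAP has $\pPoA\ge1-2\sqrt\epsilon/T-1/\sqrt{2T}$.
\end{corollary}
\begin{proof}
The average of $Q(\vect b)$ over $k\sim\vect p$ is $-\|\vect b-\vect B\|_2^2/\beta$.
So both mechanisms are alternative-independent, and an agent whose belief has mean $\boldsymbol\mu$ raises her expected score by $\|\vect b-\boldsymbol\mu\|_2^2/\beta$ if she replaces $\vect b$ with $\boldsymbol\mu$.
Lemma \ref{lem:forecast} now gives $\frac{n-1}{n\beta}\|\vect b^i-\boldsymbol\mu^i\|_2^2\le M$ for each wagering agent, and $\frac1\beta\|\hat{\vect B}-\vect B^*\|_2^2\le M$ for the last trader.
Each of these norms is thus at most $\sqrt\epsilon M$.
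Averaging over $i$ in the wagering case, we get \eqref{eq:accuracy} with $\alpha=\sqrt\epsilon$ for both mechanisms, and \eqref{eq:loss} follows as before.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
The guarantee for SQUAP rests on two facts.
No agent will pay more than $M$ to distort the forecasts, and the vote satisfies $p_2^2(\hat W_1-\hat W_2)\le c$ whatever the forecasts are.
They account for the two terms of the loss in \eqref{eq:loss}.

\paragraph{Future work.}
Identity \eqref{eq:odds} relies on all voters facing the same marginal effect $p_1p_2$.
This can fail when values are private or votes are cast in sequence.
An approximate form of Lemma \ref{lem:vote} for those settings could help analyze the practical variants of SQUAP that Monroe and Waggoner suggest.

\appendix
\section{Further Results on the Quadratic Transfers Mechanism}
The proof of Theorem \ref{thm:main} does not depend on this appendix.

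\subsection{Equilibrium Existence and Uniqueness} \label{app:existence}
\citet[Proposition 1]{MW24} obtain existence for all $m$ by restricting to compact strategy sets, bounding a Hessian, and applying a fixed-point theorem.
With two alternatives, one scalar equation gives existence and uniqueness together.
When $c\ge M/2$, the hypothesis below holds for both real and synthetic players.

\begin{proposition}
If $|v_1^j-v_2^j|\le4c$ for all $j$, the two-alternative QTM has exactly one pure-strategy Nash equilibrium.
\end{proposition}
\begin{proof}
Put $\delta^j=v_1^j-v_2^j$ and use the coordinates $d^j=a_1^j-a_2^j$ and $s^j=a_1^j+a_2^j$.
With $D=\sum_jd^j$ and $\phi(t)=1/(1+e^{-t})$,
\[ u^j=v_2^j+\delta^j\phi(D)-\tfrac c2\left((d^j)^2+(s^j)^2\right). \]
This is strictly concave in $(d^j,s^j)$, because $|\phi''|=\phi(1-\phi)|1-2\phi|<1/4$.
So the equilibria are exactly the profiles with $s^j=0$ and $cd^j=\delta^j\phi'(D)$ for all $j$.
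These correspond one-to-one to the solutions $D$ of $cD/\phi'(D)=\sum_j\delta^j$.
The left side equals $2cD(1+\cosh D)$, an increasing bijection of $\R$.
\end{proof}

\subsection{Two Alternatives: The Sharp Rate}
Keeping the logarithm in \eqref{eq:odds} gives the exact order of the voting loss at $c=M/2$.

\begin{proposition}
Under the hypotheses of Theorem \ref{thm:main},
\[ \pPoA\ge1-\frac{2\alpha}T-\frac{\ln(1+2T)}{2T}. \]
There are instances with $\hat{\vect B}=\vect B^*=\vect 0$ and $T\to\infty$ in which $\pPoA=1-(1+o(1))\frac{\ln T}{2T}$.
\end{proposition}
\begin{proof}
By the first step of \eqref{eq:loss}, it suffices to show $p_2g\le c\ln(1+g/c)$, and we may assume $g>0$.
Let $y=(\hat W_1-\hat W_2)/c\ge g/c$ and $r=p_1/p_2$.
By \eqref{eq:odds}, $y=(r+2+1/r)\ln r$, so $r>1$ and $p_2y=(1+1/r)\ln r$.
Bernoulli's inequality $r^{1/r}\le1+(r-1)/r$ and the standard bound $\ln r\ge2(r-1)/(r+1)$ give
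\[ e^{p_2y}=r\cdot r^{1/r}\le2r-1\le1+(r+1)\ln r\le1+y. \]
Thus $p_2\le\ln(1+y)/y$.
This function of $y$ is decreasing, so we may replace $y$ by $g/c$, as required.

For the second claim, take $n=T$ agents with values $(1,0)$.
Then $y=2T$ and $\ln r\sim\ln y$, and the relative loss is $p_2=(1+1/r)(\ln r)/(2T)$.
\end{proof}

\subsection{More Than Two Alternatives} \label{app:m}
For larger $m$, we bound a higher power of the loss.
The definitions, Lemma \ref{lem:forecast}, and \eqref{eq:accuracy} carry over unchanged.

\begin{proposition}
With $m\ge3$ alternatives and the other hypotheses of Theorem \ref{thm:main},
\[ \pPoA\ge1-\frac{2\alpha}T-3\,T^{-1/(m-1)}. \]
For each fixed $m\ge3$ and this choice of $c$, the exponent cannot be improved.
\end{proposition}
\begin{proof}
Fix an equilibrium, and let $\bar W=\sum_kp_k\hat W_k$ and $Z=\sum_ke^{A_k}$.
The first-order conditions are $2ca_k^j=p_k(v_k^j-\sum_lp_lv_l^j)$.
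Summing over $j$ gives $2cA_k=p_k(\hat W_k-\bar W)$, so
\begin{equation} \label{eq:m}
\sum_kA_k=0\qquad\text{and}\qquad\hat W_k-\bar W=2cZA_ke^{-A_k}.
\end{equation}
Let $h$ maximize $\hat W_k$, and set $R=\hat W_h-\bar W$, $H=\hat W_h-\min_k\hat W_k$, and $s=-\min_kA_k$.
All three are nonnegative, as is $A_h$.
Taking $k=h$ in \eqref{eq:m} shows $R\le2cZ$.
Taking the $k$ with $A_k=-s$ then shows
\[ H\ge R+2cZse^s\ge R(1+se^s)\ge Re^s . \]
Since the vote totals sum to zero, $A_h\le(m-1)s$ and $A_k\le(m-2)s-A_h$ for $k\ne h$.
Hence
\[ R=2cA_h\Big(1+\sum_{k\ne h}e^{A_k-A_h}\Big)\le2c(m-1)\left(s+A_he^{-2A_h}e^{(m-2)s}\right)\le2c(m-1)e^{(m-2)s}, \]
using $s\le e^s/2$ and $te^{-2t}\le1/2$.
The last two displays give $R^{m-1}\le M(m-1)H^{m-2}$.

We may assume $2\alpha\le T$, as otherwise the bound is trivial.
By \eqref{eq:accuracy}, the true welfare loss is at most $2\alpha M+R$, and $H\le W_1+2\alpha M\le2W_1$.
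So $R/W_1\le2\left((m-1)/T\right)^{1/(m-1)}\le3\,T^{-1/(m-1)}$, which proves the bound.

For tightness, take $\hat{\vect B}=\vect B^*=\vect0$ and $c=1/2$.
For $s\ge1$, define
\[ \vect A=\big(1,\ (m-2)s-1,\ -s,\dots,-s\big),\qquad V_k=Z\left(A_ke^{-A_k}+se^s\right)\ge0 . \]
The largest total is $V_1=\Theta(se^{(m-1)s})$, and by continuity there are arbitrarily large $s$ for which it is an integer $n$.
Give each of $n$ agents the values $\vect v=\vect V/n$ and the votes $\vect A/n$, so that $M=1$ and $T=n$.
The synthetic players cast zero votes.
Since $\sum_kp_kV_k=Zse^s$, all first-order conditions hold.
They are sufficient, because at any profile the second derivative of an agent's utility in a direction $\vect z$ is
\[ \E_{k\sim\vect p}\big[(v_k-\E v)(z_k-\E z)^2\big]-\|\vect z\|_2^2\le\operatorname{Var}_{k\sim\vect p}(z_k)-\|\vect z\|_2^2\le0 . \]
The relative loss in this equilibrium is $1/(1+se^{s+1})=T^{-1/(m-1)-o(1)}$.
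\end{proof}

\end{document}
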